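\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Cogp}{C_{\mathrm{OGP}}}
\newcommand{\Cmc}{C_{\mathrm{MCMC}}}
\newcommand{\Ccold}{C_{\mathrm{cold}}}
\newcommand{\kmc}{\kappa_{\mathrm{MCMC}}}
\newcommand{\kcold}{\kappa_{\mathrm{cold}}}

\begin{document}

\title[The exact MCMC thresholds of Bernoulli group testing]{On the Exact MCMC Thresholds\\ of Bernoulli Group Testing}
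\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Bernoulli group testing, $k=\lfloor n^\alpha\rfloor$ infected individuals are to be found among $n$ from the outcomes of $C\log_2\binom nk$ random pooled tests. Exhaustive search finds almost all of them once $C>1$. Lovig and Zadik proved that if $C<1.4749$ and $\alpha$ is small enough, then the landscape has the Overlap Gap Property, so that low-temperature local Markov chains need super-polynomial time from a worst-case start.

We determine the exact thresholds for every $\alpha\in(0,1)$. There are three of them, and none depends on $\alpha$. The Overlap Gap Property holds if and only if $C<\Cogp\approx1.4749$. For $C<\Cmc\approx1.766$, every local chain at \emph{every} temperature needs time $\exp(\Omega(k\log n))$ from a worst-case start. For $C>\Cmc$, the Glauber dynamics at a suitable temperature succeeds in polynomial time from every start. At low temperature the same dichotomy occurs at $\Ccold\approx1.874$. In particular, the Overlap Gap Property does not locate the MCMC threshold of this model. We also obtain the max-satisfiability threshold of random $k$-set cover at all sublinear sparsities, confirming a prediction of Lovig and Zadik.
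\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Group testing asks for an unknown set $\sigma^*\subseteq[n]$ of $k$ infected individuals. A test is a subset of $[n]$, and it is positive when it meets $\sigma^*$. We study the Bernoulli design, in which each individual joins each of $N$ tests independently, with a probability that makes each outcome a fair coin. We take $k=\lfloor n^\alpha\rfloor$ and $N=\lfloor C\log_2\binom nk\rfloor$. The goal is to output a $k$-set containing a $1-o(1)$ fraction of $\sigma^*$.

This is impossible for $C<1$ and possible for $C>1$; see the survey \cite{AJS19}. It suffices to discard everyone who appears in a negative test and then to search for $k$ individuals who together cover all positive tests. The best known polynomial-time decoder needs $C>1/\log2\approx1.443$ \cite{SC18}. The low-degree lower bounds of \cite{CGHWZ22} suggest that this gap is inherent.

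A natural way to perform the search is to run a Markov chain on $k$-sets which swaps one individual at a time and penalizes uncovered positive tests. Iliopoulos and Zadik \cite{IZ21} gave first-moment and experimental evidence that such a chain might succeed for all $C>1$. Lovig and Zadik \cite[Theorem 1.1 and Corollary 1.2]{LZ24} showed that it does not. For $C<1.4749$ and sufficiently small $\alpha$ (their conditions include $\alpha<0.028$), they established the bottleneck Overlap Gap Property (b-OGP) of \cite{GZ22}. They deduced that every low-temperature local chain has an initial state from which it needs super-polynomial time.

To our knowledge this is the strongest previous result on these chains. It leaves open larger $\alpha$, higher temperatures and all $C>1.4749$. We also know of no earlier proof that the chains succeed for some $C<2$, beyond which discarding the members of negative tests is already enough. In sparse regression and sparse tensor PCA, b-OGP determines the order of the low-temperature threshold \cite{CSZ24}. One might therefore guess that $1.4749$ is the MCMC threshold of group testing. We show that it is not, and we find the true value.

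\subsection{Contributions}

All results hold for every $\alpha\in(0,1)$. The constants are defined by explicit formulas in Section~\ref{sec:main}.

\subsubsection{The b-OGP threshold}
We compute the limiting optimal energy at every overlap with $\sigma^*$. This removes the restriction on $\alpha$ from \cite{LZ24} and supplies the converse.

\begin{theorem}[Informal, see Theorem~\ref{thm:ogp}]
The b-OGP holds if and only if $C<\Cogp\approx1.4749$.
\end{theorem}

\subsubsection{The MCMC thresholds}
Our main result gives matching lower and upper bounds when the temperature may be tuned freely.

\begin{theorem}[Informal, see Theorem~\ref{thm:mcmc}]
If $C<\Cmc\approx1.766$, then at every temperature every local chain has an initial state from which it needs $\exp(\Omega(k\log n))$ steps to find a constant fraction of $\sigma^*$. If $C>\Cmc$, then at a suitable temperature the Glauber dynamics finds a $1-o(1)$ fraction of $\sigma^*$ in polynomial time from every initial state.
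\end{theorem}

The low-temperature chains of \cite{IZ21,LZ24} need strictly more tests.

\begin{theorem}[Informal, see Theorem~\ref{thm:cold}]
At low temperature, the same dichotomy holds with threshold $\Ccold\approx1.874$.
\end{theorem}

We add three remarks.
\begin{itemize}
\item[(a)] The obstruction beyond $\Cogp$ consists of deep local minima. These are sets of healthy individuals which cover unusually many tests exactly once, so that removing any member is expensive. They are far from optimal at their overlap, and b-OGP does not detect them. Atypical metastable states play a similar role in spin glasses \cite{BJ24}.
\item[(b)] Heating destroys these minima, but too much heating creates an entropic barrier at overlap zero. A temperature that avoids both obstructions appears exactly when $C$ passes $\Cmc$.
\item[(c)] As in \cite{LZ24}, the lower bounds concern a worst-case initial state. We do not determine the threshold for a uniformly random start, nor the full set of successful temperatures above $\Cmc$.
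\end{itemize}

\subsubsection{Random MAX $k$-set cover}
Our lower bounds rest on a short planting lemma. It uses a flatness truncation, as in \cite{BBSV19,GZ24,LZ24}, but imposes it on likelihood ratios. It then boosts a weak second moment bound by concentration, following Frieze \cite{Fri90} and Achlioptas and Coja-Oghlan \cite{AC08}. The same lemma gives the value of random MAX $k$-set cover without the sparsity restrictions of \cite[Theorem 1.3]{LZ24}; see Theorem~\ref{thm:cover}.

\subsection{Notation}

Logarithms are natural unless a base is shown. We write $D(\cdot\|\cdot)$ for Kullback--Leibler divergence, $h_2$ for the binary entropy in bits on $[0,1/2]$, and a.a.s.\ for ``with probability tending to one''. Constants may depend on $\alpha$ and $C$. We write $\sigma-j$ and $\sigma+j$ for deleting and adding an element. Throughout,
\[
\lambda=\log2,\qquad \kappa=\frac2C-1\in(0,1),\qquad \rho(z)=e^z-1.
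\]
Note that $\kappa$ decreases as the number of tests grows.

\section{Getting Started}

\subsection{Set-up}

Fix $\alpha\in(0,1)$ and $C\in(1,2)$. Let $k=\lfloor n^\alpha\rfloor$, $N=\lfloor C\log_2\binom nk\rfloor$ and $(1-q)^k=1/2$. Thus $q\le\lambda/k$ and $kq\to\lambda$. The set $\sigma^*$ is a uniform $k$-subset of $[n]$, and each individual joins each test independently with probability $q$.

\subsection{Post-processing step}

Delete the negative tests and everyone who appears in one. There remain $M$ positive tests, the $k$ infected individuals, and $m$ other individuals, whom we call \emph{healthy}. Put $d=qM$. Let $\Gamma_j\subseteq[M]$ be the set of tests containing $j$, and let $I_a$ be the number of infected individuals in test $a$. For any set $\eta$ of individuals, let
\[
\U(\eta)=[M]\setminus\bigcup_{j\in\eta}\Gamma_j,\qquad U(\eta)=|\U(\eta)|.
\]

\begin{lemma}\label{lem:reg}
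There is a constant $K_0$ such that a.a.s.\ the following hold.
\begin{enumerate}[(i)]
\item $d=(C/2+o(1))\log(n/k)$, $kd=(\lambda+o(1))M$ and $\log(m/k)=(\kappa+o(1))d$.
\item Uniformly over $T\subseteq\sigma^*$, with $z=\lambda(1-|T|/k)$, we have $U(T)=\rho(z)M+o(M)$. For each fixed $i\ge1$, the number of $a\in\U(T)$ with $I_a=i$ is $Mz^i/i!+o(M)$. Also $\sum_aI_a^2\le3M$.
\item Every $j$ has $|\Gamma_j|\le K_0d$. Every set $R$ of at most $d^2$ individuals satisfies $\sum_{j\in R}|\Gamma_j|-|\bigcup_{j\in R}\Gamma_j|\le K_0|R|$. In particular, two individuals share at most $2K_0$ tests.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $M\sim\mathrm{Bin}(N,1/2)$ and, given $M$, $m\sim\mathrm{Bin}(n-k,2^{-(N-M)/k})$. This gives (i).

Each of the $N$ tests independently misses $T$ and contains exactly $i$ other infected individuals with probability $z^i/(2\,i!)+o(1)$. It misses $T$ and is positive with probability $\rho(z)/2$. Hoeffding's inequality and a union bound over the $2^k=e^{o(N)}$ sets $T$ give the counts in (ii). The last claim of (ii) follows from Chebyshev's inequality, as $2(\lambda+\lambda^2)<3$.

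For (iii), work before the deletion. A Chernoff bound gives maximum degree $O(\log n)$. Fix $R$ with $|R|\le\log^2n$ and reveal the tests of its members one member at a time. While the degree bound holds, the number of entries falling in previously used tests is dominated by a binomial variable of mean at most $k^{-1/2}$. It exceeds $K_0|R|$ with probability at most $k^{-K_0|R|/2}\le n^{-2|R|}$ if $K_0$ is large. Now sum over $R$.
\end{proof}

We condition on the infected individuals' tests and on the negative tests, and assume (i) and (ii). The events $\{a\in\Gamma_j\}$ for healthy $j$ are then independent with probability $q$. Note that $M=\Theta(k\log n)$, so factors $e^{O(k)}$ are $e^{o(M)}$.

Let $S$ be a set of $s\le k$ healthy individuals and put $z=\lambda s/k$. A test contains no member of $S$ with probability $e^{-z}$, and exactly one with probability $ze^{-z}+o(1)$. For $b\ge0$ and fixed $V\subseteq[M]$ we therefore have
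\begin{equation}\label{eq:mgf}
\E\, e^{-b|V\cap\U(S)|}=e^{-c_b(z)|V|},\qquad c_b(z):=-\log\bigl(1-(1-e^{-b})e^{-z}\bigr).
\end{equation}
Moreover, uniformly in $s\le k$,
\begin{equation}\label{eq:entropy}
\log\binom ms\le\kappa zM+o(M),\qquad s\log\lfloor m/k\rfloor=\kappa zM+o(M).
\end{equation}

\subsection{Markov chains}

A \emph{state} is a $k$-subset $\sigma$ of the $m+k$ remaining individuals. Its \emph{overlap} is $|\sigma\cap\sigma^*|/k$ and its energy is $H(\sigma)=U(\sigma)/M$. For $b\ge0$ let
\[
\pi_b(\sigma)\propto e^{-bU(\sigma)}.
\]
The inverse temperature in \cite{LZ24} is $\beta=bM$, so their low-temperature regime is that of $b$ above a large constant. Two states are neighbors if they differ by one swap. A chain is \emph{local} if each step stays put or moves to a neighbor; it need not be reversible. The \emph{Glauber dynamics} picks a uniform neighbor $\tau$ of $\sigma$, out of $km$, and moves there with probability $\pi_b(\tau)/(\pi_b(\sigma)+\pi_b(\tau))$.

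\begin{definition}
We say that \emph{MCMC is trapped on $\mathcal B\subseteq[0,\infty)$} if for every $\epsilon>0$ there is $\delta>0$ for which the following holds a.a.s. For every $b\in\mathcal B$ and every local chain with stationary law $\pi_b$, there is an initial state from which, with probability at least $1-e^{-\delta M}$, the overlap stays at most $\epsilon$ for $e^{\delta M}$ steps.

We say that a chain \emph{recovers in time $t_n$} if for every $\epsilon>0$ the following holds a.a.s. Uniformly over initial states, with probability $1-o(1)$, any state of least energy among those visited in $t_n$ steps has overlap at least $1-\epsilon$.
\end{definition}

\section{Main Results}\label{sec:main}

The following functions appear throughout:
\[
g_b(z)=\rho(z)c_b(z),\qquad \psi(b)=g_b'(\lambda)=2\log\frac2{1+e^{-b}}-\tanh\frac b2.
\]
We have $\psi(0)=0$ and $\psi'(b)=2/(1+e^b)^2>0$.

\subsection{The Limiting Landscape And b-OGP}

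Let $\phi(\ell)=\min\{H(\sigma):|\sigma\cap\sigma^*|=\ell\}$ and $z_\ell=\lambda(1-\ell/k)$. For $z\in(0,\lambda]$, define $Y(z)\in(0,1-e^{-z})$ by
\begin{equation}\label{eq:Y}
\rho(z)\,D\Bigl(\frac{Y(z)}{\rho(z)}\Bigm\|e^{-z}\Bigr)=\kappa z,
\end{equation}
and set $Y(0)=0$. Lemma~\ref{lem:Y} shows that this is well defined. The function
\[
f(y)=2\log(2-2y)+2y-2+h_2(y)
\]
is strictly concave on $[0,1/2]$, with $f(0)<0<f(1/4)$ and $f(1/2)=0$. Let $H_*$ be its unique zero in $(0,1/2)$, and put
\[
\Cogp=\frac2{2-h_2(H_*)}.
\]

\begin{definition}[\cite{LZ24}]
An instance has the b-OGP with parameters $0\le\zeta_1<\zeta_2\le1$ and $r,\delta>0$ if two conditions hold. First, some state of overlap at most $\zeta_1$ and some state of overlap at least $\zeta_2$ have energy below $r$. Second, all states with overlap in $[\zeta_1,\zeta_2]$ have energy at least $r+\delta$.
\end{definition}

\begin{theorem}\label{thm:ogp}
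For all $\alpha\in(0,1)$ and $C\in(1,2)$, we have $\max_\ell|\phi(\ell)-Y(z_\ell)|\to0$ in probability. Moreover:
\begin{enumerate}[(a)]
\item If $C<\Cogp$, then the b-OGP holds a.a.s.\ for some constants $\zeta_1,\zeta_2,r,\delta$.
\item If $C\ge\Cogp$, then for all constants $\zeta_1<\zeta_2$, a.a.s.\ the b-OGP fails for every $r,\delta>0$.
\end{enumerate}
\end{theorem}

\subsection{The MCMC Threshold}

For $b>0$ put $G(b)=(e^b-1)/b$ and $\bar\psi(b)=\psi(b)/b$, and define
\[
\Xi(\theta,b)=\frac{e^{-\lambda\theta G(b)}+\lambda e^\theta+1-\lambda}2,\qquad
J(b)=\max_{\theta\ge0}\Bigl\{\theta\bar\psi(b)-\frac1\lambda\log\Xi(\theta,b)\Bigr\}.
\]
By Lemma~\ref{lem:J}, the equation $J(b)=\psi(b)$ has a unique solution $b_*$ in $(0,0.32)$. Put
\[
\kmc=\psi(b_*),\qquad\Cmc=\frac2{1+\kmc}.
\]

\begin{theorem}\label{thm:mcmc}
Let $\alpha\in(0,1)$ and $C\in(1,2)$.
\begin{enumerate}[(a)]
\item If $C<\Cmc$, then MCMC is trapped on $[0,\infty)$.
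\item If $C>\Cmc$, then there are constants $b=b(C)$ and $K=K(\alpha,C)$ such that the Glauber dynamics for $\pi_b$ recovers in time $n^K$.
\end{enumerate}
\end{theorem}

\subsection{The Low-Temperature Threshold}

For $z\in(0,\lambda]$ and $\theta\ge0$ define
\[
\Lambda(z,\theta)=-\sum_{i\ge1}\frac{z^i}{i!}\log\Bigl(1+e^{-z}(e^{-\theta i}-1)+ze^{-z}(e^\theta-1)\Bigr),
\]
and put
\[
\kcold=\frac1\lambda\max_{\theta\ge0}\Lambda(\lambda,\theta),\qquad\Ccold=\frac2{1+\kcold}.
\]

\begin{theorem}\label{thm:cold}
Let $\alpha\in(0,1)$ and $C\in(1,2)$.
\begin{enumerate}[(a)]
\item If $C<\Ccold$, then MCMC is trapped on $[\log2,\infty)$.
\item If $C>\Ccold$, then there is $b_0=b_0(\alpha,C)$ such that, for every sequence $b=b_n\ge b_0$, the Glauber dynamics for $\pi_b$ recovers in time $n^7$.
\end{enumerate}
\end{theorem}

\subsection{Numerics}

Evaluating the formulas gives $H_*\approx0.164$, $b_*\approx0.310$, $\kmc\approx0.132$ and $\kcold\approx0.067$. The thresholds are
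\[
\Cogp\approx1.4749,\qquad\Cmc\approx1.766,\qquad\Ccold\approx1.874.
\]
The proofs use the exact definitions. The only numerical input is the evaluation of explicit functions at a few points, and these values are listed where they are used.

\section{The Thresholds For Random MAX-Set Cover}

Take $M$ random subsets of $[m]$, each containing each element independently with probability $q$, where $(1-q)^k=1/2$. Let $\Phi_k$ be the largest fraction of them that one $k$-subset of $[m]$ can meet. The following formula was proved in \cite{LZ24} for the group testing scaling with small $\alpha$. Section 4 of that paper predicts it whenever $k$ is a small power of $m$.

\begin{theorem}\label{thm:cover}
Suppose that $k\to\infty$, $m/k\to\infty$ and $M/\log_2\binom mk\to D_0\in(1,\infty)$. Then $\Phi_k\to1-h_2^{-1}(1-1/D_0)$ in probability.
\end{theorem}

The proof is in Section~\ref{sec:ogp}.

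\section{Key Technical Results}

\subsection{A Planting Lemma}

Fix $1\le s\le k$. For each test $a$, let $f_a$ be a function on $\{0,\dots,s\}$ with $\E f_a(\mathrm{Bin}(s,q))=1$. Assume that all the $f_a$ lie between two positive constants. For a set $S$ of $s$ healthy individuals put
\[
\mathcal L(S)=\prod_{a\in[M]}f_a\bigl(|\{j\in S:a\in\Gamma_j\}|\bigr).
\]
Let $\P_S$ be the law with density $\mathcal L(S)$ with respect to $\P$, and let $\mathcal D=D(\P_S\|\P)$. Under $\P_S$ the tests are still independent. The healthy individuals outside $S$ keep their original law and are independent of those in $S$.

\begin{lemma}\label{lem:plant}
Let $B=\lfloor m/k\rfloor$. Assume $k=o(M)$ and $\mathcal D\le s\log B+o(M)$. For each fixed $\delta>0$, the following hold with probability $1-e^{-\Omega(M)}$.
\begin{enumerate}[(a)]
\item $\log\sum_S\mathcal L(S)\ge s\log B-\delta M$.
\item $\max_S\Psi(S)\ge x_n-\delta M$. Here $\Psi(S)$ is any family of random variables, each changing by $O(1)$ when the healthy members of one test are altered, such that $\P_S(\Psi(S)\ge x_n)\to1$ uniformly in $S$.
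\end{enumerate}
\end{lemma}

\begin{proof}
For $I\subseteq S$ let $\mathcal L_I$ be the density of $(\Gamma_j)_{j\in I}$ under $\P_S$ with respect to $\P$. It does not depend on the rest of $S$. Put $\mathcal D_i=\E_S\log\mathcal L_I$ for $|I|=i$, and label $S$ by $1,\dots,s$. Writing $\mathsf H$ for entropy under $\P_S$,
\[
\mathcal D_{i+1}-\mathcal D_i=\text{const}-\mathsf H(\Gamma_{i+1}\mid\Gamma_1,\dots,\Gamma_i).
\]
This is nondecreasing in $i$, because the $\Gamma_j$ are exchangeable and conditioning reduces entropy. Hence $\mathcal D_i\le i\mathcal D/s$, which is Han's inequality.

Under $\P_S$, the variable $\log\mathcal L_I$ is a sum of $M$ independent bounded terms. By Hoeffding's inequality and a union bound over $2^s$ subsets, with $\P_S$-probability $1-o(1)$,
\begin{equation}\label{eq:flat}
\log\mathcal L_I\le\mathcal D_{|I|}+(kM^3)^{1/4}\le|I|\log B+o(M)\qquad\text{for all }I\subseteq S.
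\end{equation}
Let $\mathcal E_S$ be the event that \eqref{eq:flat} holds and, in case (b), that $\Psi(S)\ge x_n$.

Choose $s$ disjoint blocks of $B$ healthy individuals. Let $Z=\sum_S\mathcal L(S)\one_{\mathcal E_S}$, summed over the $B^s$ sets with one member in each block. Then $\E Z=(1-o(1))B^s$. If $S\cap S'=I$, retain only the constraint \eqref{eq:flat} for $I$ and integrate out the individuals outside $I$. This gives
\[
\E\bigl[\mathcal L(S)\mathcal L(S')\one_{\mathcal E_S\cap\mathcal E_{S'}}\bigr]
\le\E\bigl[\mathcal L_I^2\one\{\mathcal L_I\le B^{|I|}e^{o(M)}\}\bigr]\le B^{|I|}e^{o(M)}.
\]
At most $\binom siB^{2s-i}$ pairs have $|I|=i$. Thus $\E Z^2\le B^{2s}e^{o(M)}$, and the Paley--Zygmund inequality gives $\P(Z\ge B^s/2)\ge e^{-o(M)}$.

So both conclusions hold, even with $\delta=0$, with probability $e^{-o(M)}$. Their left sides are functions of $M$ independent tests with bounded differences. By McDiarmid's inequality, each is within $\delta M/2$ of its mean with probability $1-e^{-\Omega(M)}$. The two events must intersect, and the lemma follows.
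\end{proof}

\subsection{The Shape Of The Limiting Landscape}

\begin{lemma}\label{lem:Y}
\begin{enumerate}[(a)]
\item The function $g_b$ is concave, and $g_b'(z)=e^zc-\rho(z)(e^c-1)$ with $c=c_b(z)$.
\item The function $Y$ is well defined and continuous on $[0,\lambda]$. On $(0,\lambda]$ it is positive and analytic, and $Y(z)=\max_{b>0}(g_b(z)-\kappa z)/b$.
\item If $C<\Cogp$, then $Y'(\lambda)<0$. If $C\ge\Cogp$, then $Y$ is strictly increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The formula follows from $c_b'=-(e^{c_b}-1)$. With $\omega=1-e^{-b}$, concavity follows from the expansion
\[
g_b(z)=\omega-\sum_{l\ge1}\Bigl(\frac{\omega^l}l-\frac{\omega^{l+1}}{l+1}\Bigr)e^{-lz}.
\]

(b) For $0<y<1-e^{-z}$ write $\rho=\rho(z)$ and $r=y/\rho$. The Legendre transform of a Bernoulli variable gives
\begin{equation}\label{eq:dual}
\mathcal I(z,y):=\rho D(r\|e^{-z})=\max_{b>0}\{g_b(z)-by\}.
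\end{equation}
At the maximizer, $r=e^{c-b-z}$ and $1-r=(1-e^{-z})e^c$, where $c=c_b(z)$. As $y$ increases, $\mathcal I$ decreases from $-\rho\log(1-e^{-z})$ to $0$ with derivative $-b<0$. The initial value is at least $z$. Indeed, with $t=e^{-z}$ this says $t\log t-(1-t)\log(1-t)\ge0$ on $[1/2,1]$, and that function is concave there and vanishes at both ends. As $\kappa<1$, equation \eqref{eq:Y} has a unique solution. The other claims follow from the implicit function theorem, \eqref{eq:dual} and $Y(z)\le z$.

(c) Let $y_0=Y(\lambda)=h_2^{-1}(2-2/C)$. The maximizer at $z=\lambda$ is $b=\log((1-y_0)/y_0)$, and implicit differentiation gives
\[
Y'(\lambda)=\frac{\psi(b)-\kappa}b=\frac{f(y_0)}b.
\]
This has the sign of $C-\Cogp$.

We next show that the superlevel sets of $Y$ are intervals. Fix $y>0$ and let $1-e^{-z_0}=y$. Then $Y(z)\ge y$ exactly when $z>z_0$ and $\mathcal I(z,y)\ge\kappa z$. Regard $r$ and the optimal $c$ as functions of $z$. Since $\partial_z\mathcal I=g_b'(z)$, differentiation gives
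\[
c'=\frac1\rho\Bigl(\frac{e^zr}{1-r}-1\Bigr),\qquad e^{-z}\partial_z^2\mathcal I=rc'-(e^c-1-c).
\]
Both $r$ and $e^zr=y/(1-e^{-z})$ decrease in $z$. So $c'$ is positive on an initial interval, possibly empty, and $e^{-z}\partial_z^2\mathcal I$ decreases there. After that interval, $\partial_z^2\mathcal I<0$. Hence $\mathcal I(z,y)-\kappa z$ is first convex and then concave. It is negative at $z_0$, so it is nonnegative on an interval.

Thus $Y$ is first nondecreasing and then nonincreasing. If $C>\Cogp$, then $Y'(\lambda)>0$ forces $Y$ to be nondecreasing throughout. By continuity in $C$ the same holds at $\Cogp$. A nonconstant monotone analytic function is strictly monotone.
\end{proof}

\section{Proofs Of Theorem \ref{thm:ogp} And Theorem \ref{thm:cover}}\label{sec:ogp}

\begin{proof}[Proof of Theorem~\ref{thm:ogp}]
Let $Z_\ell(b)=\sum_{|\sigma\cap\sigma^*|=\ell}e^{-bU(\sigma)}$. Combine \eqref{eq:mgf}, \eqref{eq:entropy} and Lemma~\ref{lem:reg}(ii) with Markov's inequality. For each fixed $b$, a.a.s.,
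\begin{equation}\label{eq:annealed}
\log Z_\ell(b)\le(\kappa z_\ell-g_b(z_\ell))M+o(M)\qquad\text{for all }\ell.
\end{equation}
Hence $\phi(\ell)\ge(g_b(z_\ell)-\kappa z_\ell)/b-o(1)$. By Lemma~\ref{lem:Y}(b) and compactness, finitely many values of $b$ give $\phi(\ell)\ge Y(z_\ell)-\delta$ for all $\ell$.

For the upper bound, take a sequence $\ell=\ell_n$ with $z_\ell\to z>0$. Fix $T\subseteq\sigma^*$ of size $\ell$, and let $b$ be the maximizer in \eqref{eq:dual} at $(z,Y(z))$. Put $s=k-\ell$ and
\begin{equation}\label{eq:tilt}
f_a(h)=\exp\bigl(c_b(z_\ell)-b\one\{h=0\}\bigr)\quad\text{for }a\in\U(T),
\end{equation}
with $f_a=1$ for other tests. Under $\P_S$, each test of $\U(T)$ misses $S$ with probability $Y(z)/\rho(z)+o(1)$. Therefore $\mathcal D=\kappa zM+o(M)$ by \eqref{eq:Y}, and $U(T\cup S)=Y(z)M+o(M)$ with $\P_S$-probability $1-o(1)$. Lemma~\ref{lem:plant}(b) with $\Psi(S)=-U(T\cup S)$ gives
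\[
\P\bigl(\phi(\ell)>Y(z_\ell)+\delta\bigr)\le e^{-\Omega(M)}.
\]
If instead $z_\ell\to0$, then $\phi(\ell)\le U(T)/M=o(1)$. Passing to subsequences, the probability above is $o(1/k)$ uniformly in $\ell$. This proves the uniform convergence.

If $C<\Cogp$, Lemma~\ref{lem:Y}(c) gives a closed interval inside $(0,\lambda)$ on which $Y>Y(\lambda)>Y(0)$. This proves (a). If $C\ge\Cogp$, then $Y$ is strictly increasing. So a.a.s.\ some state with overlap near $(\zeta_1+\zeta_2)/2$ has lower energy than all states of overlap at most $\zeta_1$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We have $\log\binom mk=k\log\lfloor m/k\rfloor+O(k)$. Hence $k=o(M)$, and \eqref{eq:entropy} holds for $s=k$ with $\kappa=1/D_0$. The preceding argument for $\ell=0$ uses nothing else. It gives $1-\Phi_k\to Y(\lambda)=h_2^{-1}(1-\kappa)$.
\end{proof}

\section{The MCMC Lower Bounds}

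We use one standard fact. If a chain with stationary law $\pi$ starts from $\pi$ conditioned on $A$, then its law at every time is at most $\pi/\pi(A)$. Hence, for $A'$ disjoint from $A$, some initial state in $A$ satisfies
\begin{equation}\label{eq:bottle}
\P(\text{the chain visits $A'$ within $t$ steps})\le t\,\pi(A')/\pi(A).
\end{equation}

\subsection{The Entropic Barrier}

\begin{proposition}\label{prop:barrier}
If $0\le b_0\le\log3$ and $\psi(b_0)<\kappa$, then MCMC is trapped on $[0,b_0]$.
\end{proposition}

\begin{proof}
Fix $b\le b_0$ and put $y=1/(1+e^b)\in[1/4,1/2]$. Since $f(y)\ge0$, we have $D(y\|1/2)\le\lambda\psi(b)<\lambda\kappa$. So Lemma~\ref{lem:plant}(a) applies to the tilt \eqref{eq:tilt} with $T=\emptyset$. It gives, a.a.s.,
\[
\log Z_0(b)\ge(\kappa\lambda-g_b(\lambda))M-o(M).
\]
The functions $M^{-1}\log Z_\ell(b)$ are $1$-Lipschitz in $b$. Hence this bound and \eqref{eq:annealed} hold simultaneously for all $b\in[0,b_0]$.

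Since $g_b'(\lambda)=\psi(b)\le\psi(b_0)$, there is $\delta_1>0$ such that $g_b'(z)\le\kappa-\delta_1$ for all $b\le b_0$ and all $z$ near $\lambda$. For small $\epsilon>0$ and $\ell=\lfloor\epsilon k\rfloor$ we obtain
\[
Z_\ell(b)/Z_0(b)\le e^{-\delta_1\lambda\epsilon M+o(M)}.
\]
A local chain cannot skip level $\ell$, so \eqref{eq:bottle} finishes the proof.
\end{proof}

\subsection{Deep Local Minima}

A \emph{profile} is a sequence $\nu=(\nu_i)_{i\ge1}$ of strictly positive probability vectors on $\{0,1,2\}$. The vector $\nu_i$ prescribes how often a test with $i$ infected members contains zero, one, or at least two members of a healthy $k$-set. For a typical set it equals $\nu^\circ=\frac12(1,\lambda,1-\lambda)$. With $\mu_i=\lambda^i/i!$, define
\begin{align*}
y&=\sum_{i\ge1}\mu_i\nu_i(0),& u&=\frac1\lambda\sum_{i\ge1}\mu_i\nu_i(1),\\
v&=\frac1\lambda\sum_{i\ge1}i\mu_i\nu_i(0),& \mathcal R&=\frac1\lambda\sum_{i\ge1}\mu_iD(\nu_i\|\nu^\circ).
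\end{align*}
Note that $\sum\mu_i=1$ and $\sum i\mu_i=2\lambda$. For a set with this profile, removing a member uncovers about $ud$ tests, and adding an infected individual covers about $vd$ tests.

\begin{definition}
A profile is \emph{$(\kappa,b)$-stable} if $\mathcal R<\kappa<bu-(e^b-1)y$ and $u>v$.
\end{definition}

\begin{proposition}\label{prop:trap}
If $b>0$ and a $(\kappa,b)$-stable profile exists, then MCMC is trapped on $[b,\infty)$.
\end{proposition}

\begin{proof}
The inequalities are strict, so we may assume $\nu_i=\nu^\circ$ for all large $i$. Let $\nu^{(k)}$ be the law of $\min(\mathrm{Bin}(k,q),2)$, which tends to $\nu^\circ$. We plant with $s=k$ and
\[
f_a(h)=\frac{\nu_{I_a}(\min(h,2))}{\nu^{(k)}(\min(h,2))}.
\]
Then $\mathcal D=\lambda\mathcal RM+o(M)$, so Lemma~\ref{lem:plant} applies.

Fix a small $\epsilon>0$. Let $A'(S)$ be the set of states $\tau$ with $|S\setminus\tau|=\lfloor\epsilon k\rfloor$, and put
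\[
\Psi(S)=-\log\sum_{\tau\in A'(S)}e^{-b(U(\tau)-U(S))}.
\]
Altering one test changes $\Psi(S)$ by at most $2b$. Write $\tau=(S\setminus S_0)\cup T\cup S'$. Here $S_0\subseteq S$ has size $\lfloor\epsilon k\rfloor$, the set $T\subseteq\sigma^*$ has size $xk$, and $S'$ consists of $rk$ healthy individuals outside $S$. Thus $x+r=\epsilon+o(1)$.

Under $\P_S$, if a test has exactly one member of $S$, that member is uniform in $S$. By Hoeffding's inequality and a union bound over at most $4^k$ pairs $(S_0,T)$, with $\P_S$-probability $1-o(1)$ we have $U(S)=yM+o(M)$ and, for all such pairs,
\begin{align*}
\frac1MU\bigl((S\setminus S_0)\cup T\bigr)
&\ge\sum_{i\ge1}\mu_i(1-x)^i\bigl(\nu_i(0)+\epsilon\nu_i(1)\bigr)-o(1)\\
&\ge y-\lambda vx+\lambda u\epsilon-2\epsilon^2-o(1).
\end{align*}
Now average over the healthy individuals outside $S$, using \eqref{eq:mgf} and \eqref{eq:entropy}. Since $c_b(\lambda r)=b-(e^b-1)\lambda r+O(\epsilon^2)$, the expected contribution of $(S_0,T)$ to $e^{-\Psi(S)}$ is at most
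\[
\exp\Bigl(-\lambda M\bigl[r\bigl(bu-(e^b-1)y-\kappa\bigr)+xb(u-v)-O(\epsilon^2)-o(1)\bigr]\Bigr).
\]
By stability and Markov's inequality, for small $\epsilon$ there is $\delta>0$ with $\P_S(\Psi(S)\ge3\delta M)\to1$. By Lemma~\ref{lem:plant}(b), a.a.s.\ some healthy $S$ satisfies $\pi_b(A'(S))\le e^{-2\delta M}\pi_b(S)$.

In particular $U(\tau)>U(S)$ on $A'(S)$, so the same bound holds for every larger $b$. A local chain started at $S$ must visit $A'(S)$ before its overlap exceeds $\epsilon$. Now apply \eqref{eq:bottle}.
\end{proof}

\subsection{Completing The Lower Bounds}

The next lemma is proved in Appendix~\ref{app:profiles}.

\begin{lemma}\label{lem:profiles}
If $\kmc<\kappa<1$, then there are $b\in(0,\log3]$ with $\psi(b)\le\kappa$ and a $(\kappa,b)$-stable profile.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mcmc}(a)]
Decrease the $b$ of Lemma~\ref{lem:profiles} slightly, so that $\psi(b)<\kappa$ and the profile is still stable. Proposition~\ref{prop:barrier} covers $[0,b]$, and Proposition~\ref{prop:trap} covers $[b,\infty)$.
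\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cold}(a)]
We have $\kmc<\psi(0.32)<0.14$. By Theorem~\ref{thm:mcmc}(a) and Proposition~\ref{prop:trap}, it suffices to find a $(\kappa,\lambda)$-stable profile when $\kcold<\kappa\le0.14$. The conditions read $\mathcal R<\kappa<\lambda u-y$ and $u>v$.

Take $\nu_i\propto(e^{-\theta i},\lambda e^\theta,1-\lambda)$. Then $u$ increases and $y$ decreases in $\theta$, and
\[
\partial_\theta\Lambda(\lambda,\theta)=\lambda(v-u),\qquad\mathcal R=\Lambda(\lambda,\theta)/\lambda+\theta(u-v).
\]
Summing the first eight terms of each series gives, to within $10^{-4}$,
\[
\begin{array}{c|ccccc}
\theta&y&u&v&\mathcal R&\lambda u-y\\\hline
0.25&0.3723&0.6734&0.7104&0.0574&0.0945\\
0.30&0.3483&0.7080&0.6576&0.0814&0.1425
\end{array}
\]
For $0.09\le\kappa\le0.14$, take $\theta=0.3$. The function $\Lambda(\lambda,\cdot)$ is strictly concave, and by the table its maximizer $\theta_*$ lies in $(0.25,0.3)$. At $\theta_*$ we have $u=v$ and $\mathcal R=\kcold$. So for $\kcold<\kappa<0.09$, any $\theta$ slightly above $\theta_*$ works.
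\end{proof}

\section{The Proof Of Theorem \ref{thm:cold}(b)}\label{sec:coldpos}

Let $\Omega_\epsilon$ be the set of states of overlap at most $1-\epsilon$. To prove recovery in time $t_n$, it suffices to show that for every fixed $\epsilon$ the chain leaves $\Omega_\epsilon$ by time $t_n$. Indeed, states outside $\Omega_\epsilon$ have energy at most $\rho(\lambda\epsilon)+o(1)$. By Theorem~\ref{thm:ogp} and the positivity of $Y$, all states of such small energy have overlap close to one.

We use Cheeger's inequality for killed chains \cite{LS88}. Let $P$ be reversible with respect to $\pi$, and suppose that
\begin{equation}\label{eq:cond}
\sum_{\sigma\in A,\ \tau\notin A}\pi(\sigma)P(\sigma,\tau)\ge\gamma\,\pi(A)\qquad\text{for all }A\subseteq\Omega_\epsilon.
\end{equation}
Then the restriction of $P$ to $\Omega_\epsilon$ has spectral radius at most $1-\gamma^2/2$. Consequently, from any state $\sigma$,
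\begin{equation}\label{eq:cheeger}
\P(\text{the chain stays in $\Omega_\epsilon$ for $t$ steps})\le\pi(\sigma)^{-1/2}e^{-\gamma^2t/2}.
\end{equation}

The next lemma says that zero overlap is the hardest case.

\begin{lemma}\label{lem:Lambda}
For each $\theta>0$, the function $\Lambda(z,\theta)/z$ is nonincreasing on $(0,\lambda]$.
\end{lemma}

\begin{proof}
For $i\ge0$ let $Q_i(z)=1+e^{-z}(e^{-\theta i}-1)+ze^{-z}(e^\theta-1)$ and $l_i=-\log Q_i$. As $z<1$, we have $Q_i'\ge Q_0-Q_i$. Hence $-l_i'\ge Q_0/Q_i-1\ge l_i-l_0$. The sequence $l_i$ is concave in $i$, and $l_0\le0$. So
\[
\frac i{i+1}\,l_{i+1}\le\frac i{i+1}(l_{i+1}-l_0)\le l_i-l_0\le-l_i'.
\]
It follows that $\partial_z(\Lambda/z)=\sum_{i\ge1}\frac{z^{i-1}}{i!}\bigl(l_i'+\frac i{i+1}l_{i+1}\bigr)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cold}(b)]
Write $\sigma\in\Omega_\epsilon$ as $T\cup S$ with $T=\sigma\cap\sigma^*$, and put $z=\lambda|S|/k$. For $j\in S$ let $u_j=|\Gamma_j\cap\U(\sigma-j)|$. For $i\in\sigma^*\setminus T$ let $v_i=|\Gamma_i\cap\U(\sigma)|$. Consider $\sum u_j-\sum v_i$. A test $a\in\U(T)$ contributes $1$ if it has exactly one member of $S$, and $-I_a$ if it has none. All other tests contribute zero. So Lemma~\ref{lem:reg}(ii) and Lemma~\ref{lem:Lambda} give
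\[
\E\exp\Bigl(\theta_*\bigl(\textstyle\sum u_j-\sum v_i\bigr)\Bigr)=e^{-\Lambda(z,\theta_*)M+o(M)}\le e^{-\kcold zM+o(M)}.
\]
By \eqref{eq:entropy} and a union bound, a.a.s.\ every $\sigma\in\Omega_\epsilon$ satisfies
\[
\frac1{|S|}\sum v_i-\frac1{|S|}\sum u_j\ge\frac{\kcold-\kappa-o(1)}{\theta_*}\,d\ge(\kcold-\kappa)d.
\]
Swapping $j$ for $i$ lowers $U$ by at least $v_i-u_j$. Thus every $\sigma\in\Omega_\epsilon$ has a neighbor $\sigma^+$ with $U(\sigma^+)\le U(\sigma)-(\kcold-\kappa)d$.

The passage from descending moves to a hitting time bound is in the spirit of \cite{CSZ24}. Choose $b_0$, independently of $\epsilon$, so that $\pi_b(\sigma^+)\ge2n^2\pi_b(\sigma)$ for $b\ge b_0$. Let $A\subseteq\Omega_\epsilon$. Each state has at most $n^2$ neighbors, so the $\sigma\in A$ with $\sigma^+\in A$ carry at most half the mass of $A$. Since $P(\sigma,\sigma^+)\ge1/(2n^2)$, condition \eqref{eq:cond} holds with $\gamma=1/(4n^2)$.

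If $b\le n$, then $\log(1/\pi_b(\sigma))\le k\log n+bM\le n^2$, and \eqref{eq:cheeger} with $t=n^7$ finishes the proof. If $b>n$, then with probability $1-o(1)$ none of the first $n^7$ steps increases $U$. Each step in $\Omega_\epsilon$ decreases $U$ with probability at least $1/(2n^2)$, and this can happen at most $M$ times. So again the chain leaves $\Omega_\epsilon$ by time $n^7$.
\end{proof}

\section{The Proof Of Theorem \ref{thm:mcmc}(b)}

Between $\Cmc$ and $\Ccold$ the energy has deep local minima, so descent arguments cannot work. Suppose instead that $A\subseteq\Omega_\epsilon$ has a very small boundary. Then the Gibbs measure conditioned on $A$ is locally in equilibrium. This viewpoint is close to the locally stationary distributions of \cite{LMRRW24}. We first show that in a typical state of $A$ almost all healthy members are easy to replace. We then build a flow, in the sense of \cite{Sin92}, which inserts an infected individual and carries more mass than $A$ can absorb.

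Let $\kappa<\kmc$ and $b_1=\psi^{-1}(\kappa)<b_*$. By Lemma~\ref{lem:J}, we have $J(b_1)>\kappa$ and $\kappa\ge0.42b_1$, and the maximizer $\theta$ defining $J(b_1)$ lies in $[0.5,0.7]$. Fix this $\theta$, and fix $b$ slightly larger than $b_1$, so that
\begin{equation}\label{eq:param}
b\le0.32,\qquad0.4b\le\kappa<\psi(b),\qquad\frac1\lambda\log\Xi(\theta,b)<\kappa\Bigl(\frac\theta b-1\Bigr).
\end{equation}
Write $\pi=\pi_b$. Put $\Delta=\psi(b)-\kappa\in(0,1)$, and fix an integer $L$ with $\sqrt{6/(L+1)!}\le\Delta/4$. Let $\partial A$ be the set of states of $A$ with a neighbor outside $A$.

\begin{proposition}\label{prop:iso}
There is $K_1=K_1(\alpha,C)$ such that for every $\epsilon>0$, a.a.s.\ every $A\subseteq\Omega_\epsilon$ satisfies $\pi(\partial A)\ge n^{-K_1}\pi(A)$.
\end{proposition}

This implies Theorem~\ref{thm:mcmc}(b). Indeed, by Lemma~\ref{lem:reg}(iii), every transition between neighbors has probability at least $e^{-bK_0d}/(2km)=n^{-O(1)}$. So \eqref{eq:cond} holds with $\gamma=n^{-O(1)}$, with an exponent independent of $\epsilon$, and \eqref{eq:cheeger} applies.

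\subsection{Uniform Estimates On Weights}

For $V\subseteq[M]$ and healthy $j$, let
\[
w_V(j)=e^{b|\Gamma_j\cap V|},\qquad W(V)=\E\sum_jw_V(j)=m\bigl(1+q(e^b-1)\bigr)^{|V|}.
\]
Adding $j$ to a set that leaves $V$ uncovered multiplies $e^{-bU}$ by $w_V(j)$. We have
\begin{equation}\label{eq:W}
\log\frac{W(V)}k=\Bigl(\kappa+(e^b-1)\frac{|V|}M+o(1)\Bigr)d.
\end{equation}
Also $W(V')=(1+o(1))W(V)$ whenever $|V\triangle V'|\le d^3$. We use the following terms.
\begin{itemize}
\item A healthy $j$ is \emph{$V$-light} if $w_V(j)\le W(V)/(kd^{10})$.
\item For $B\subseteq[M]$, a healthy $j$ is \emph{$(V,B)$-typical} if $|\Gamma_j\cap B|$ is within $d^{2/3}$ of $q|B\setminus V|+qe^b|B\cap V|$.
\item A test $a$ is \emph{$V$-balanced} if its $V$-light members have total $w_V$-weight at most $(1+1/d)qe^bW(V)$.
\item A test is \emph{$V$-safe} if it is $V'$-balanced for every $V'$ with $|V\triangle V'|\le d^3$.
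\end{itemize}
For $y\in[0,1]$, \eqref{eq:param} gives
\[
\kappa+(e^b-1)y-b(e^by+1/10)\ge0.3b-b^2e^b/2>0.
\]
Hence, by \eqref{eq:W}, for large $n$,
\begin{equation}\label{eq:light}
|\Gamma_j\cap V|\le qe^b|V|+d/10\quad\Longrightarrow\quad j\text{ is $V$-light}.
\end{equation}

\begin{lemma}\label{lem:weights}
A.a.s.\ the following hold uniformly over $V,B\subseteq[M]$.
\begin{enumerate}[(a)]
\item If $|B|\le d^2$, the $V$-light $j$ with $\Gamma_j\cap B=\emptyset$ have total weight $(1+o(1))W(V)$.
\item The $V$-light $j$ that are not $(V,B)$-typical have total weight $o(W(V))$.
\item Fewer than $k$ tests fail to be $V$-safe.
\end{enumerate}
\end{lemma}

By the definition of lightness, (a) remains true after discarding any $k$ individuals.

\begin{proof}
Tilt the law of $\Gamma_j$ by $w_V(j)$. Tests then belong to $\Gamma_j$ independently, with probability $qe^b/(1+q(e^b-1))$ in $V$ and $q$ outside $V$. Under this law $j$ is light and typical with probability $1-o(1)$, by Chebyshev's inequality and \eqref{eq:light}. It also avoids any given $d^2$ tests with probability $1-o(1)$. So (a) and (b) hold in expectation.

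After division by $W(V)$, each sum has independent terms in $[0,1/(kd^{10})]$ and mean at most one. By Bernstein's inequality it deviates from its mean by $1/d$ with probability $e^{-\Omega(kd^8)}$. There are only $4^M=e^{O(kd)}$ pairs $(V,B)$. This proves (a) and (b).

For (c), fix $V$, distinct tests $a_1,\dots,a_k$, and sets $V_1,\dots,V_k$ with $|V\triangle V_l|\le d^3$. There are $e^{O(kd^4)}$ such choices. Consider
\[
\sum_{j\text{ healthy}}\one\{|\Gamma_j|\le K_0d\}\sum_{l=1}^k\one\{a_l\in\Gamma_j,\ j\text{ is $V_l$-light}\}\frac{w_{V_l}(j)}{W(V_l)}.
\]
Its mean is at most $kqe^b=\Theta(1)$. The terms indexed by $j$ are independent and at most $K_0/(kd^9)$. So the sum exceeds $(1+1/d)kqe^b$ with probability $e^{-\Omega(kd^7)}$. Given the degree bound of Lemma~\ref{lem:reg}(iii), any $k$ unsafe tests would produce such an excess.
\end{proof}

The rest of the proof is deterministic. Fix $\epsilon$ and a sequence of instances satisfying Lemmas~\ref{lem:reg} and~\ref{lem:weights}. Suppose, for a contradiction, that along a subsequence there are sets $A\subseteq\Omega_\epsilon$ with
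\begin{equation}\label{eq:contra}
\pi(\partial A)<n^{-K_1}\pi(A).
\end{equation}
The constant $K_1\ge1$ is chosen at the end. Let $\pi_A=\pi(\cdot\mid A)$.

\subsection{Few Healthy Members Are Frozen}

Let $\eta$ be a set of individuals. For a healthy $j\in\eta$, let $u_j(\eta)=|\Gamma_j\cap\U(\eta-j)|$. Call $j$ \emph{fluid} in $\eta$ if $u_j(\eta)\le qe^bU(\eta)+d/40$, and \emph{frozen} otherwise. We need an analytic inequality, proved in Appendix~\ref{app:core}. It says that freezing part of a state is no easier than freezing a whole healthy state.

\begin{lemma}\label{lem:core}
Let $0<b\le0.32$ and $0.5\le\theta\le0.7$. Let $x,\zeta\ge0$ with $x+\zeta\le\lambda$. Put
\[
\gamma=\frac\theta b\bigl(e^{c_b(\zeta)}-1\bigr),\qquad X=e^{-x}\Bigl[x\bigl(e^{\theta e^{-\zeta}}-1\bigr)-\bigl(1-e^{-x\gamma}\bigr)\Bigr].
\]
Then $\rho(x+\zeta)\log(1+X)\le\frac x\lambda\log\Xi(\theta,b)$.
\end{lemma}

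\begin{lemma}\label{lem:molten}
With $\pi_A$-probability $1-o(1)$, the state $\sigma$ has the following properties, where $T=\sigma\cap\sigma^*$ and $z=\lambda(1-|T|/k)$.
\begin{enumerate}[(a)]
\item It has $o(k)$ frozen members.
\item $(e^b-1)U(\sigma)=\rho(z)(e^{c_b(z)}-1)M+o(M)$.
\item At most $2z^2M/(L+1)!+o(M)$ tests of $\U(T)$ contain more than $L$ members of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in\{0,1\}$ and $l\ge0$, let $B_{h,l}(\eta)$ be the set of tests containing no infected, exactly $h$ frozen and exactly $l$ fluid members of $\eta$. Thus $B_{0,0}(\eta)=\U(\eta)$.

\emph{Step 1: most light members are typical.} Let $j\in\sigma$ be healthy, $\eta=\sigma-j$ and $V=\U(\eta)$. Call $j$ \emph{$(h,l)$-exceptional} if it is $V$-light but not $(V,B_{h,l}(\eta))$-typical. Fix $\eta$ and consider its extensions by one healthy individual. If they all lie in $A$, the exceptional ones carry an $o(1)$ fraction of their mass, by Lemma~\ref{lem:weights}(a,b). Otherwise, those in $A$ lie in $\partial A$. Summing over $\eta$, the $\pi_A$-expected number of exceptional members is at most
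\[
o(k)+k\,\pi(\partial A)/\pi(A)=o(k).
\]
By Markov's inequality and a diagonal argument, we may restrict to states that have $o(k)$ exceptional members for each fixed $(h,l)$. Fix such a state $\sigma$, and drop it from the notation.

By \eqref{eq:W} and \eqref{eq:light}, a healthy member that is not $(0,0)$-exceptional satisfies either $|u_j-qe^bU|\le2d^{2/3}$, or
\begin{equation}\label{eq:heavy}
u_j>qe^bU+\frac d{10}\quad\text{and}\quad bu_j\ge\Bigl(\kappa+(e^b-1)\frac UM-o(1)\Bigr)d.
\end{equation}
Deleting another member changes $u_j$ by at most $2K_0$ and $qe^bU$ by $o(1)$. So it does not change whether such a $j$ is fluid or frozen. The $(0,0)$-exceptional members lie in $o(M)$ tests in total.

\emph{Step 2: fluid members have Poisson statistics.} Let $F$ be the set of frozen members, $x=\lambda|F|/k$ and $\zeta=z-x$. There are $\zeta k/\lambda$ fluid members, and each fluid $j$ is $\U(\sigma-j)$-light by \eqref{eq:light}.

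Count the pairs $(j,a)$ with $j$ fluid and $a\in\Gamma_j\cap B_{h,l}(\sigma-j)$. Each test occurs in at most $h+l+1$ pairs. So by Step 1, counting by tests gives $(l+1)|B_{h,l+1}|+o(M)$. Step 1 also gives $|B_{h,l}(\sigma-j)|=|B_{h,l}|+o(M)$. Counting by individuals and using typicality, we obtain
\begin{equation}\label{eq:rec}
(l+1)|B_{h,l+1}|=\zeta\,e^{b\one\{h=l=0\}}|B_{h,l}|+o(M).
\end{equation}
Let $n_h=\sum_l|B_{h,l}|$, the number of tests of $\U(T)$ with exactly $h$ members of $F$. By the degree bound, the terms with $l>l_0$ contribute $O(M/l_0)$. Solving \eqref{eq:rec} therefore gives
\begin{equation}\label{eq:pois}
|B_{1,0}|=e^{-\zeta}n_1+o(M),\qquad(e^b-1)U=\bigl(e^{c_b(\zeta)}-1\bigr)n_0+o(M).
\end{equation}
For the second identity we used $(e^b-1)/(1+e^b(e^\zeta-1))=e^{c_b(\zeta)}-1$.

\emph{Step 3: the frozen set is small.} All but $o(k)$ members of $F$ satisfy \eqref{eq:heavy}, and $\sum_{j\in F}u_j=|B_{1,0}|$. Summing \eqref{eq:heavy} and using \eqref{eq:pois} gives, with $\gamma$ as in Lemma~\ref{lem:core},
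\begin{equation}\label{eq:lowerF}
\theta e^{-\zeta}n_1-x\gamma n_0\ge\frac\theta b\kappa xM-o(M).
\end{equation}
The left side is a function of $(T,F)$ and the instance. For a fixed pair $(T,F)$ in the random instance, its exponential has expectation $\exp(M\rho(x+\zeta)\log(1+X)+o(M))$. By Lemma~\ref{lem:core}, \eqref{eq:entropy} and a union bound, a.a.s.\ all pairs with $|T|+|F|\le k$ satisfy
\begin{equation}\label{eq:upperF}
\theta e^{-\zeta}n_1-x\gamma n_0\le\Bigl(\kappa+\frac1\lambda\log\Xi(\theta,b)\Bigr)xM+o(M).
\end{equation}
This event does not involve $A$, and we include it among the properties assumed of our instances. Comparing \eqref{eq:lowerF} and \eqref{eq:upperF} with \eqref{eq:param} gives $x=o(1)$. This is (a).

Now $\zeta=z+o(1)$ and $n_0=\rho(z)M+o(M)$, so \eqref{eq:pois} gives (b). By \eqref{eq:rec}, for each $l\ge1$ we have $|B_{0,l}|=\rho(z)e^{c_b(z)-z}Mz^l/l!+o(M)$. So the number of tests in (c) is
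\[
\rho(z)e^{c_b(z)}M\,\P(\mathrm{Poisson}(z)>L)+o(M).
\]
Finally, $\rho(z)e^{c_b(z)}\le ze^{0.32}/\lambda\le2z$, and the Poisson tail is at most $z/(L+1)!$.
\end{proof}

\subsection{Inserting An Infected Individual}

Let $\sigma\in\Omega_\epsilon$, $T=\sigma\cap\sigma^*$ and $i\in\sigma^*\setminus T$. Put
\[
s=k-|T|,\qquad z=\lambda s/k,\qquad c=c_b(z),\qquad\xi=1-e^{-c}=(1-e^{-b})e^{-z}.
\]
List the tests of $\Gamma_i\cap\U(T)$ as $a_1,\dots,a_D$ in a fixed order. The following random procedure, used only in the analysis, frees some of these tests and then inserts $i$.

\begin{enumerate}[(1)]
\item For $a=a_1,\dots,a_D$ in turn, toss a coin with heads probability $\xi$. If it shows tails or $a$ is uncovered, do nothing. Otherwise let $S$ be the set of current members in $a$, let $\eta$ be the current state without $S$, and let $V=\U(\eta)$. Abort unless $|S|\le L$, all members of $S$ are $V$-light, and $a$ is $V$-balanced. If these conditions hold, move to $\eta\cup S'$. Here $S'$ is a set of $|S|$ healthy individuals outside $\eta$ that lie in no test of $\Gamma_i$, chosen with probability proportional to $\pi(\eta\cup S')$.
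\item Pick a uniform healthy member $j$ of the current state $\eta+j$. If $j$ is $\U(\eta)$-light, finish at $\eta+i$. Otherwise abort.
\end{enumerate}
A run replaces $O(d)$ members. So every uncovered set that it meets differs from $\U(\sigma)$ in $O(d^2)$ tests.

\begin{lemma}\label{lem:survive}
Suppose that $\sigma\in\Omega_\epsilon$ has the properties in Lemma~\ref{lem:molten}. Then for at least $\epsilon k/3$ choices of $i$, we have $D\ge(e^z-o(1))d$ and the procedure finishes with probability at least $\frac12e^{-\Delta d/3}$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. If $T'\subseteq\sigma^*\setminus T$ has size $\lfloor\delta k\rfloor$, then Lemma~\ref{lem:reg}(ii) gives
\[
\sum_{i\in T'}|\Gamma_i\cap\U(T)|\ge U(T)-U(T\cup T')>|T'|(e^z-\delta)d.
\]
Hence $D\ge(e^z-o(1))d$ for all but $o(k)$ choices of $i$.

Let $B$ be the set of tests of $\U(T)$ that are not $\U(\sigma)$-safe, or contain a frozen member, or contain more than $L$ members of $\sigma$. Then $|B|\le2z^2M/(L+1)!+o(M)$. By Cauchy--Schwarz and Lemma~\ref{lem:reg}(ii),
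\[
\sum_{i\in\sigma^*\setminus T}|\Gamma_i\cap B|\le\sqrt{3M|B|}\le(\Delta/4+o(1))sd.
\]
So at least $\epsilon k/3$ choices of $i$ satisfy both the bound on $D$ and $|\Gamma_i\cap B|\le\Delta d/2$. Fix one.

Let $R$ be the set of members of $\sigma$ lying in some $a_l\notin B$. They are all fluid, and $|R|=O(d)$. By Lemma~\ref{lem:reg}(iii), only $O(1)$ of them share more than $d/40$ tests with the rest of $R$. Those members lie in $O(1)$ tests of $\Gamma_i$; add these tests to $B$. With probability at least $(1-\xi)^{\Delta d}\ge e^{-b\Delta d}\ge e^{-\Delta d/3}$, all coins for tests in $B$ show tails.

On this event, stage (1) does not abort. New members avoid $\Gamma_i$, so each set $S$ lies in $R$ and has size at most $L$. The test $a$ is balanced because it is safe. Each $j\in S$ has $|\Gamma_j\cap V|\le u_j(\sigma)+d/40$, and so is light by \eqref{eq:light}.

Finally, $R$ meets $O(d^2)$ tests, so removing members of $R$ increases $u_j$ for only $O(d^2)$ other members $j$ of $\sigma$. All remaining fluid members of $\sigma\setminus R$ are still light in stage (2). That stage therefore succeeds with probability $1-o(1)$.
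\end{proof}

\begin{lemma}\label{lem:congestion}
Fix $T$ and $i$. Start the procedure from a measure $\mathsf m_0\le\pi$ supported on states with infected part $T$. Let $\mathsf m_t$ be the measure of the surviving runs after the tests $a_1,\dots,a_t$, and let $\mathsf m_{\rm end}$ be the measure of the finished runs. Then
\begin{align}
\mathsf m_t(\tau)&\le\pi(\tau)\prod_{l\le t}\exp\bigl(-c+b\one\{a_l\in\U(\tau)\}+o(1)\bigr),\label{eq:mt}\\
\mathsf m_{\rm end}(\tau)&\le\pi(\tau)\,\frac{W(\U(\tau-i))}s\,e^{-cD+o(d)}.\label{eq:mend}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the sub-Markov kernel of stage (1) for one test $a$, on states with infected part $T$. Consider the moves through a given $\eta$ with $|S|=h\le L$, and let $V=\U(\eta)$. All members of $S$ contain $a$, so
\[
e^{-bU(\eta\cup S)}\le e^{-bU(\eta)}e^b\prod_{j\in S}e^{-b}w_V(j).
\]
By lightness and balance, the permitted sets $S$ therefore satisfy
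\[
\sum_Se^{-bU(\eta\cup S)}\le(1+o(1))\,e^{-bU(\eta)}e^b\frac{(qW(V))^h}{h!}.
\]
On the other hand, adding the members of $S'$ one at a time and applying Lemma~\ref{lem:weights}(a) with $B=\Gamma_i$ gives
\[
\sum_{S'}e^{-bU(\eta\cup S')}\ge(1-o(1))\,e^{-bU(\eta)}\frac{W(V)^h}{h!}.
\]
So when $\mathcal K$ acts on $\pi$, the mass reaching $\tau$ through $\eta$ is at most $(1+o(1))\xi e^bq^h\pi(\tau)$. Given $\tau$, there are at most $\binom sh$ choices of $\eta$, and $sq\le z$. If $a\in\U(\tau)$, it follows that
\[
\frac{(\pi\mathcal K)(\tau)}{\pi(\tau)}\le1+\xi e^b(e^z-1)+o(1)=e^{b-c}+o(1).
\]
If $a\notin\U(\tau)$, the ratio equals $1-\xi=e^{-c}$. No move covers a previously uncovered test of $\Gamma_i$, so the factors from earlier tests can only grow along a move. Induction gives \eqref{eq:mt}.

For stage (2), let $\eta=\tau-i$ and $V=\U(\eta)$. By \eqref{eq:mt},
\[
\mathsf m_D(\eta+j)\le\pi(\eta+j)\,e^{b|\Gamma_i\cap V|}e^{-cD+o(d)}=\pi(\tau)\,w_V(j)\,e^{-cD+o(d)}.
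\]
Multiply by the selection probability $1/s$ and sum over light $j$ using Lemma~\ref{lem:weights}(a). This gives \eqref{eq:mend}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Take each $\sigma\in A$ with the properties in Lemma~\ref{lem:molten}, and each $i$ provided by Lemma~\ref{lem:survive}. Start the procedure from $(\sigma,i)$ with mass $\pi(\sigma)$. The total mass that finishes is at least
\begin{equation}\label{eq:finish}
\frac{\epsilon k}7\,e^{-\Delta d/3}\,\pi(A).
\end{equation}

We first bound the mass finishing inside $A$. By \eqref{eq:W}, Lemma~\ref{lem:molten}(b) and the bound on $D$, the factor multiplying $\pi(\tau)$ in \eqref{eq:mend} is at most
\[
\exp\bigl((\kappa+\rho(z)(e^c-1)-ce^z+o(1))d\bigr)=e^{(\kappa-g_b'(z)+o(1))d}\le e^{-(\Delta-o(1))d}.
\]
Here we used the concavity of $g_b$ from Lemma~\ref{lem:Y}(a). A given $\tau$ arises from at most $k$ pairs $(T,i)$. So the mass finishing in $A$ is at most $ke^{-(\Delta-o(1))d}\pi(A)$.

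A run finishing outside $A$ makes some step from the set $A_L$ of states of $A$ within $L$ swaps of its complement. By the degree bound, $\pi(A_L)\le(n^2e^{K_0d})^L\pi(\partial A)$. By \eqref{eq:mt}, $\mathsf m_t\le e^{K_0d}\pi$ at all times. Sum over $i$, over the steps, and over $T$, noting that different $T$ have disjoint supports. The mass finishing outside $A$ is at most
\[
k(K_0d+1)e^{K_0d}(n^2e^{K_0d})^L\pi(\partial A).
\]
By \eqref{eq:contra}, this is at most $ke^{-d}\pi(A)$ if $K_1$ is large. The choice of $K_1$ does not depend on $\epsilon$. Both bounds are of smaller order than \eqref{eq:finish}, which is a contradiction.
\end{proof}

\appendix

\section{Deferred Lemmas And Proofs}

\subsection{The Critical Temperature And The Proof Of Lemma \ref{lem:profiles}}\label{app:profiles}

Here we use profiles that do not depend on $i$. For these, $y=\nu(0)$, $u=\nu(1)/\lambda$, $v=2y$ and $\mathcal R=D(\nu\|\nu^\circ)/\lambda$.

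We have $\bar\psi(b)=\int_0^1\psi'(bt)\,dt$ and $G(b)=\int_0^1e^{bt}\,dt$. Since $\psi'$ is convex and decreasing, $\bar\psi$ is convex and decreasing. The function $G$ is convex. For $0<b\le0.32$,
\begin{equation}\label{eq:ranges}
0.42\le\frac12-\frac b4\le\bar\psi\le\frac12,\qquad1+\frac b2\le G\le1.18,\qquad G'\le0.69,\qquad\psi'\ge0.35.
\end{equation}
We also need $\psi(0.32)=0.13586$ and $\psi(\lambda)=0.24203$, and two explicit profiles:
\[
\begin{array}{l|cc}
&\mathcal R&\lambda u-y\\\hline
\nu^{(1)}=(0.304,\,0.5465,\,0.1495)&0.13526&0.2425\\
\nu^{(2)}=(0.11,\,0.8,\,0.09)&0.65592&0.69
\end{array}
\]
These values are correct to within $10^{-5}$. Both profiles have $u>v$. The profile $\nu^{(1)}$ satisfies
\begin{equation}\label{eq:nu1}
u>\bar\psi(b)+G(b)y\qquad\text{for }0.32\le b\le\lambda.
\end{equation}
Indeed, $u>0.7884$. The right side is convex in $b$, below $0.7829$ at $b=0.32$, and below $0.7878$ at $b=\lambda$.

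\begin{lemma}\label{lem:J}
For $0<b\le0.32$, we have $\bar\psi(b)\ge0.42$, and the maximum defining $J(b)$ is attained at a unique $\theta\in(0.5,0.7)$. On this interval $J-\psi$ is continuous and strictly decreasing. It is positive near $0$ and negative at $0.32$.
\end{lemma}

\begin{proof}
Consider the profile
\begin{equation}\label{eq:nutheta}
\nu^\theta=\frac1{2\Xi}\bigl(e^{-\lambda\theta G},\ \lambda e^\theta,\ 1-\lambda\bigr).
\end{equation}
The objective defining $J$ is strictly concave in $\theta$. Its derivative is $\bar\psi-(u-Gy)=-\varphi(\theta)/(2\Xi)$, where
\[
\varphi(\theta)=e^\theta-\bar\psi\,(\lambda e^\theta+1-\lambda)-(G+\bar\psi)e^{-\lambda\theta G}.
\]
By \eqref{eq:ranges}, $\varphi(0.7)\ge2.013-0.852-1.035>0$. On the ranges \eqref{eq:ranges}, $\varphi(0.5)$ decreases in both $\bar\psi$ and $G$. Substituting $1/2-b/4$ and $1+b/2$ for them gives
\[
\varphi(0.5)\le0.924+0.363b-2^{-1/2}\Bigl(\frac32+\frac b4\Bigr)\Bigl(1-\frac{\lambda b}4\Bigr)\le1.041-1.05<0.
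\]
This locates the maximizer.

By the envelope theorem and $y\le1/2$,
\[
J'=\theta(\bar\psi'+yG')\le0.7\cdot0.5\cdot0.69<\psi'.
\]
Taking $\theta=1/2$ shows $\liminf_{b\to0}J(b)>0.14$, while $\psi(0)=0$. Finally, the Gibbs variational inequality gives $\lambda^{-1}\log\Xi\ge\theta(u-Gy)-\mathcal R$ for every profile. With $\nu^{(1)}$ and \eqref{eq:nu1}, this yields $J(0.32)\le\mathcal R(\nu^{(1)})<\psi(0.32)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profiles}]
We cover $(\kmc,1)$ by four ranges.

\emph{Case 1: $\kappa=\psi(b)$ with $b_*<b\le0.32$.} Take the profile \eqref{eq:nutheta} at the maximizer $\theta$. It has $u=\bar\psi+Gy$, that is, $bu-(e^b-1)y=\kappa$. It also has $\mathcal R=J(b)<\kappa$. Since $\theta\ge1/2$, we have $y\le1/(1+\sqrt2)<0.42\le\bar\psi$, and so $u>2y=v$. Increasing $\theta$ slightly increases $u-Gy$ and gives a stable profile.

\emph{Case 2: $\kappa=\psi(b)$ with $0.32\le b\le\lambda$.} The profile $\nu^{(1)}$ is stable, by \eqref{eq:nu1} and $\mathcal R(\nu^{(1)})<\psi(0.32)$.

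\emph{Case 3: $\psi(\lambda)\le\kappa\le0.68$.} Take $b=\lambda$. The profile $\nu^{(1)}$ is stable at the left endpoint, and $\nu^{(2)}$ at the right endpoint. As $\mathcal R$ is convex and $u,v,y$ are linear, their mixtures cover the interval.

\emph{Case 4: $0.68\le\kappa<1$.} Take $b=\log3$, for which $\psi(b)<0.32$. The profile $\nu^{(2)}$ has $bu-2y>1.04$, so it is stable.
\end{proof}

\subsection{The Proof Of Lemma \ref{lem:core}}\label{app:core}

The case $x=0$ is trivial, so let $x>0$. Put $t=e^{-\zeta}$, $\omega=1-e^{-b}$ and $G=G(b)$. Then
\[
\gamma=\gamma(t)=\frac\theta b\cdot\frac{\omega t}{1-\omega t},\qquad\gamma(1)=\theta G.
\]
Let $\chi(w)=(1-e^{-w})/w=\int_0^1e^{-rw}\,dr$. It satisfies $\chi\le1$, $\chi'\le0$ and $-\chi'(w)\ge1/2-w/3$. Define
\[
Q(x,t)=\frac{e^{\theta t}-1}t-\frac{\gamma(t)}t\,\chi\bigl(x\gamma(t)\bigr),\qquad Q_0=Q(\lambda,1).
\]
Then $X=xte^{-x}Q(x,t)$ and $\Xi(\theta,b)=1+X_0$ with $X_0=\lambda Q_0/2$. For $0.5\le\theta\le0.7$ and $1\le G\le1.18$,
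\[
0<\frac{\theta^2}2-0.18\,\theta\le Q_0\le e^\theta-1-\theta+\frac{\lambda\theta^2}2\le\theta^2.
\]

We compare $Q(x,t)$ with $Q_0$. We have $(\gamma/t)'\le\theta bG^2$ and $\gamma'\ge0$, so
\[
\partial_tQ(x,t)\ge\frac{\theta^2}2-\theta bG^2\ge-\theta^2G^2\Bigl(\frac{0.32}\theta-0.359\Bigr),
\]
and the last bracket is positive. Also
\[
\partial_xQ(x,1)\ge\theta^2G^2\Bigl(\frac12-\frac{\lambda\theta G}3\Bigr)\ge\theta^2G^2\Bigl(\frac12-0.273\,\theta\Bigr).
\]
Move from $(x,t)$ to $(x,1)$ and then to $(\lambda,1)$. Since $1-t\le\zeta\le\lambda-x$,
\[
Q_0-Q(x,t)\ge(\lambda-x)\,\theta^2G^2\Bigl(0.859-0.273\,\theta-\frac{0.32}\theta\Bigr).
\]
The bracket is at least $\theta^2/4$. Indeed, the difference is concave in $\theta$ and is positive at $\theta=0.5$ and $\theta=0.7$. Therefore
\begin{equation}\label{eq:Q}
Q(x,t)\le Q_0-(\lambda-x)Q_0^2/4.
\end{equation}

If $Q(x,t)\le0$, then $X\le0$ and the lemma holds. Otherwise put $\rho=\rho(x+\zeta)\le1$ and $r=x/\lambda$. Since $\rho te^{-x}=1-e^{-x-\zeta}\le1/2$, Bernoulli's inequality and \eqref{eq:Q} give
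\[
(1+X)^\rho\le1+\rho X\le1+\frac x2Q(x,t)\le1+rX_0-\frac{r(1-r)}2X_0^2\le(1+X_0)^r.
\]
The last step is Taylor's theorem. Taking logarithms completes the proof. \qed

\end{document}
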